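\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that F-regularity does not deform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Singh's theorem on the failure of deformation for
F-regularity, covering his whole family of three dimensional graded rings $R$.
One binomial expansion shows that $R$ is not F-pure, with no condition relating
the characteristic to the parameters. The quotient $R/tR$ is F-regular because
it is a direct summand of a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this note are commutative and Noetherian, with a unit. The
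{\it F-regular}\/ rings of Hochster and Huneke \cite{HH1} are the rings of
prime characteristic in whose localizations every ideal is tightly closed. A
property of local rings is said to {\it deform}\/ if it passes from $R/tR$ to
$R$ whenever $t$ is a nonzerodivisor in the maximal ideal. Singh showed in
\cite{Si} that F-regularity does not deform, by means of an explicit family of
graded rings. Our purpose is to give a simpler proof of his theorem, in the
following form:

\begin{thm}\label{main}
Let $K$ be a field of characteristic $p>2$, and let $m$ and $n$ be positive
integers with $m-m/n>2$. Set $R=K[A,B,C,D,T]/I$, where $I$ is the ideal of
$2\times 2$ minors of
$$
\begin{pmatrix}
A^2+T^m & B & D \\
C & A^2 & B^n-D
\end{pmatrix}.
$$
Then $R$ is an $\mathbb N$-graded ring of dimension three with $R_0=K$, and the
image $t$ of $T$ is a homogeneous nonzerodivisor of positive degree. The ring
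$R/tR$ is F-regular, while $R$ is neither F-regular nor F-pure.
\end{thm}

This contains \cite[Theorem 1.1]{Si}, where the failure of F-purity is obtained
under the further assumption that $p$ does not divide $m$.

F-regularity does deform for Gorenstein rings \cite{HH2}; for the
$\mathbb Q$-Gorenstein case, see \cite{AKM}. The first examples in which
F-purity fails to deform are Fedder's \cite{Fe}. Singh's rings have since been
used by De~Stefani and Smirnov \cite{DS} to show that strong F-regularity is not
stable under small perturbations, and Schwede and Simpson \cite{SS} have
recently shown, by a different construction, that F-injectivity does not deform.
A general account of these questions may be found in \cite{MP}.

As in \cite{Si}, we test the element $b^nt^{m-1}$ against the ideal $(a,d)$,
where lower-case letters stand for images of variables. The argument there
expands a power of $t^m=(a^2+t^m)-a^2$, and takes each term through a chain of
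ideal membership reductions, one of which is a division by $b^i(b^n-d)^i$. This
gives a containment for large exponents congruent to $1$ modulo $2m$, from which
the statements on tight closure and on Frobenius closure are deduced separately.
The new step here is to write instead
$$
t^m=f-g, \qquad\text{where}\quad f=c+a^2+t^m \quad\text{and}\quad g=c+a^2.
$$
The point is that $g$ becomes divisible by $a^2$ on multiplication by $b$, and
$f$ becomes divisible by $a^{2n}$ on multiplication by a power of $b^n-d$. The
ring $R$ can therefore be treated like the hypersurface $t^m=y^{2n}-x^2$, in
which the familiar pigeonhole argument puts $t^{m-1}$ in the Frobenius closure
of $(x,y)$ as soon as
$$
\frac12+\frac1{2n}+\frac1m<1.
$$
This inequality is precisely the hypothesis $m-m/n>2$. No reductions are needed,
and both negative assertions follow from the same containment.

For the F-regularity of $R/tR$, the paper \cite{Si} offers two arguments. One
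appeals to Watanabe's classification \cite{Wa}. The other identifies $R/tR$ with
a Veronese subring of the hypersurface $A^2=XY(X^n-Y)$, leaving this
identification and the F-regularity of the hypersurface to the reader. We keep
Singh's parametrization, but adjoin a square root of $X$. This is the classical
double cover of a singularity of type $D$ by one of type $A$, and it removes the
need for any tight closure computation. The identification is proved by matching
monomials, using binomial equations of the kind known for cyclic quotient
singularities \cite{Ri}.

\section{Frobenius closure and direct summands}

We write $q$ for a power of the characteristic $p$, and $J^{[q]}$ for the ideal
generated by the $q$th powers of the elements of an ideal $J$.

\begin{defn}
Let $J$ be an ideal in a ring $R$ of characteristic $p$. The {\it Frobenius
closure}\/ $J^F$ consists of the elements $x$ with $x^q\in J^{[q]}$ for some
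$q$. The {\it tight closure}\/ $J^*$ consists of the elements $x$ for which there
is an element $r$, outside all minimal primes, with $rx^q\in J^{[q]}$ for all
large $q$. The ring $R$ is {\it weakly F-regular}\/ if $J^*=J$ for all $J$, and
{\it F-regular}\/ if the same holds in each of its localizations. It is
{\it F-pure}\/ if its Frobenius endomorphism is a pure homomorphism.
\end{defn}

If $R$ is weakly F-regular or F-pure, then $J^F=J$ for every ideal $J$. In the
first case this holds because $J^F\subseteq J^*$, and in the second because the
$q$th power map $R/J\to R/J^{[q]}$ is injective.

A subring $S$ of a ring $H$ is a {\it direct summand}\/ if the inclusion splits
as a map of $S$-modules. This relation is transitive. The examples we need are
$S\subseteq S\otimes_KL$ for a field extension $L$ of $K$, and the degree zero
part of a ring graded by an abelian group.

Only two results are quoted. The first is from \cite[\S4]{HH1}, and the second
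is a consequence of the Hilbert-Burch theorem, see \cite[\S\S1.4, 2.1]{BH}.

\begin{thm}\label{facts}
$(1)$ A direct summand of a regular domain of characteristic $p$ is F-regular.

$(2)$ Let $I$ be the ideal of $2\times2$ minors of a $2\times3$ matrix over a
polynomial ring $P$ over a field. If $I$ is a proper ideal of height at least
two, then its height is two, and $P/I$ is Cohen-Macaulay.
\end{thm}

\section{The main argument}

In this section $R$ is the ring of Theorem \ref{main}.

\begin{rem}\label{setup}
As in \cite{Si}, give $A,B,C,D,T$ the degrees $m,2m,2m,2mn,2$, so that $I$ is
homogeneous. Since
$$
R/(t,c,d)=K[A,B]/(A^4,\ A^2B^n,\ B^{n+1})
$$
is Artinian, we have $\dim R\le 3$. By Theorem \ref{facts}(2), the ring $R$ is
Cohen-Macaulay of dimension three. The homogeneous system of parameters $t,c,d$
is thus a regular sequence, and in particular $t$ is a nonzerodivisor.
\end{rem}

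The negative assertions of the theorem rest on the following lemma.

\begin{lem}\label{key}
We have $(b^nt^{m-1})^q\in(a^q,d^q)$ for all large $q$.
\end{lem}

\begin{proof}
With $u=a^2+t^m$ and $v=b^n-d$, the defining equations of $R$ read
$$
bc=a^2u,\qquad uv=cd,\qquad bv=a^2d.
$$
Put $f=c+u$ and $g=c+a^2$, so that $f-g=t^m$. Then $vf=c(v+d)=cb^n$, and we get
\begin{equation}\label{two}
bg=a^2(u+b) \qquad\text{and}\qquad v^{n+1}f=c(bv)^n=a^{2n}cd^n.
\end{equation}
The hypothesis $m-m/n>2$ says that $\frac{1}{2n}<\frac{m-1}{m(n+1)}$. Hence for
each large $q$ there is an integer $k$ with
$$
q\le 2nk \qquad\text{and}\qquad m(n+1)k\le(m-1)q.
$$
By the second inequality, $t^{(m-1)q}$ is a multiple of $(f-g)^{(n+1)k}$, and so
lies in $(f^k,g^{nk})$. Since $b^{nq}=d^q+v^q$, it follows that
$$
(b^nt^{m-1})^q\in(d^q,\ v^qf^k,\ b^{nq}g^{nk}).
$$
As $(n+1)k\le q$, the last two generators are multiples of $(v^{n+1}f)^k$ and
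$(bg)^{nk}$ respectively. By \eqref{two}, both are multiples of $a^{2nk}$, and
hence of $a^q$.
\end{proof}

\begin{prop}\label{regular}
The ring $S=R/tR$ is a direct summand of a polynomial ring over a field.
Consequently it is F-regular.
\end{prop}

\begin{proof}
Set $\beta=a^2+b$ and $\gamma=c+2a^2+b$ in $S$. Adding the first row of the
defining matrix to the second, and then the second column to the first, turns it
into
$\left(\begin{smallmatrix}\beta&b&d\\ \gamma&\beta&b^n\end{smallmatrix}\right)$.
Thus $S$ is the $K$-algebra with generators $a,b,d,\beta,\gamma$ and relations
\begin{equation}\label{rels}
a^2=\beta-b,\qquad \beta^2=b\gamma,\qquad \beta d=b^{n+1},\qquad
\gamma d=\beta b^n.
\end{equation}
The first relation eliminates $a^2$, and each of the others lowers the total
degree in $\beta,\gamma,d$. So $S$ is spanned over $K$ by the monomials
\begin{equation}\label{span}
a^\epsilon b^k w,\qquad\text{where }\epsilon\in\{0,1\},\ \ k\ge0,\ \
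w\in\{d^l,\ \gamma^l,\ \beta\gamma^l \,:\, l\ge0\}.
\end{equation}

Consider the hypersurface
$$
H=K[X,Y,Z]/\bigl(Z^2-Y(X^{2n}-Y)\bigr),
$$
graded by $\mathbb Z/(4n+2)$ with $x,y,z$ of degrees $1,2n,-1$. The elements
$$
a\mapsto xz,\qquad b\mapsto x^2y^2,\qquad d\mapsto y^{2n+1},\qquad
\beta\mapsto x^{2n+2}y,\qquad \gamma\mapsto x^{4n+2}
$$
have degree zero and satisfy \eqref{rels}, so they define a homomorphism
$S\to H_0$.

The monomials in $x,y,z$ not divisible by $z^2$ are a basis of $H$. Those of
degree zero are the monomials $(xz)^\epsilon x^{2i}y^j$ with
$\epsilon\in\{0,1\}$ and $i+nj$ divisible by $2n+1$. After removing the largest
possible power of $x^2y^2$ from $x^{2i}y^j$, we are left with $i=0$, $j=0$, or
$j=1$, that is, with
$$
y^{(2n+1)l},\qquad x^{(4n+2)l},\qquad\text{or}\qquad x^{2n+2}y\cdot x^{(4n+2)l}.
$$
These are the images of $d^l$, $\gamma^l$, and $\beta\gamma^l$. The monomials
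\eqref{span} therefore map bijectively onto a basis of $H_0$, and $S\cong H_0$
is a direct summand of $H$.

Finally, let $L=K(\sqrt{-1})$. Since $p\ne2$, the equation of $H$ may be written
$$
(X^{2n}-2Y)^2+4Z^2=X^{4n},
$$
and we may use $X$ and $X^{2n}-2Y\pm2\sqrt{-1}\,Z$ as coordinates over $L$. This
gives
$$
H\otimes_KL\ \cong\ L[X,P,Q]/(PQ-X^{4n})\ \cong\ L[UV,\ U^{4n},\ V^{4n}].
$$
The last ring is the degree zero part of $L[U,V]$, graded by $\mathbb Z/(4n)$
with $U,V$ of degrees $1,-1$. Each ring in the chain
$$
S\subseteq H\subseteq H\otimes_KL\subseteq L[U,V]
$$
is thus a direct summand of the next, and Theorem \ref{facts}(1) applies.
\end{proof}

\begin{prop}\label{notpure}
The ring $R$ is neither F-pure nor weakly F-regular.
\end{prop}

\begin{proof}
Lemma \ref{key} gives $b^nt^{m-1}\in(a,d)^F$. However
$$
R/(a,d)=K[B,C,T]/(BC,\ B^nT^m,\ B^{n+1}),
$$
and none of these three monomials divides $B^nT^{m-1}$. Hence
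$(a,d)^F\ne(a,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Remark \ref{setup} with Propositions \ref{regular} and \ref{notpure}.
\end{proof}

\begin{rem}
The ring $R$ is a domain, since $t$ is a homogeneous nonzerodivisor of positive
degree and $R/tR$ is a domain. Localizing at the homogeneous maximal ideal gives
local examples, because $b^nt^{m-1}$ remains outside the homogeneous ideal
$(a,d)$. The assumption $p>2$ was used only in the last paragraph of the proof
of Proposition \ref{regular}; in particular, $R$ fails to be F-pure in every
positive characteristic.
\end{rem}

\section{The characteristic zero case}

A finitely generated $\mathbb Q$-algebra can be written as
$R_{\mathbb Z}\otimes\mathbb Q$ with $R_{\mathbb Z}$ finitely generated over
$\mathbb Z$. It has {\it F-regular type}\/ (respectively, {\it F-pure type}) if
$R_{\mathbb Z}/pR_{\mathbb Z}$ is F-regular (respectively, F-pure) for
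infinitely many primes $p$. The choice of $R_{\mathbb Z}$ is immaterial, since
two choices agree after a nonzero integer is inverted. We also recover the
characteristic zero statement of \cite[\S5]{Si}.

\begin{thm}
Let $m-m/n>2$, and let $R$ be defined over $\mathbb Q$ by the matrix of Theorem
\ref{main}. Then $R/tR$ has F-regular type, but $R$ does not have F-pure type.
\end{thm}

\begin{proof}
Define $R_{\mathbb Z}$ by the same matrix, and apply Theorem \ref{main} to its
reduction modulo each odd prime.
\end{proof}

\end{document}
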